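\documentclass[11pt,reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\dif}{\,\textup{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\loc}{\textup{loc}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[The minimum index principle for harmonic maps]{A short proof of the minimum index principle for harmonic maps with generic boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

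\begin{abstract}
X. Li recently proved that, for generic boundary data, the isolated singularities of stationary harmonic maps into an analytic manifold have links of the least possible Morse index. For sphere targets this classifies the generic singularities of stable maps in the first singular dimension.

We give a short proof. After their singular points are aligned, the maps in question form a separable metric space. Locally in this space, Taylor's formula and one linear estimate show that the boundary values form a nowhere dense set whenever a link has excess index. No growth estimates for Jacobi fields, compactness of families of solutions, or cone decompositions are needed.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the singularities that a harmonic map can have when its boundary values are chosen generically. Throughout, $\Omega\subset\R^n$, $n\geqslant3$, is a bounded smooth domain, and $M$ is a closed analytic Riemannian manifold, isometrically embedded in $\R^N$. We study \textbf{stationary harmonic maps}, the critical points in $H^1(\Omega,M)$ of
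$$E(u)=\frac12\int_\Omega|\nabla u|^2\dif x.$$

Two energy minimizing maps show what to expect. The radial projection $x/|x|$ from the unit ball to $\Sp^{n-1}$ has boundary values of degree one, so no small perturbation of them removes the singularity. The equator map $(x/|x|,0)$ into $\Sp^n$, which minimizes for $n\geqslant7$, has a singularity that can be perturbed away; see R. McIntosh and L. Simon \cite{McIntoshSimon}. X. Li \cite{Li} showed that a Morse index accounts for the difference. Our purpose is to give a simpler proof of this result. Theorems \ref{thm: sphere}--\ref{thm: three} below are Theorems 1.1--1.4 of \cite{Li}.

\subsection{Main results for sphere targets}
We say that a property holds for \textbf{generic} $\varphi\in C^\infty(\p\Omega,M)$ if it holds outside a countable union of nowhere dense sets.

\begin{thm}\label{thm: sphere}
Let $M=\Sp^k$. For generic $\varphi$, every stable stationary harmonic map $u:\Omega\to\Sp^k$ with boundary value $\varphi$ satisfies the following.
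\begin{enumerate}
\item If $4\leqslant n\leqslant7$ and $k=n-1$, the tangent map at each singular point is $x\mapsto Ox/|x|$ for some $O\in O(n)$.
\item If $n=7$ and $k\geqslant7$, then $u$ is smooth.
\end{enumerate}
\end{thm}

\subsection{The minimum index principle}
A map $h:\R^n\to M$ is \textbf{regular $0$-homogeneous} if it is invariant under dilations and smooth off the origin. Its \textbf{link} is $h|_{\Sp^{n-1}}$. When $h$ is harmonic, $\ind h$ denotes the Morse index of the link. If $h$ is also non-constant and $n\geqslant4$, then $\ind h\geqslant n$ by Y. L. Xin \cite{Xin} and A. El Soufi \cite{ElSoufi}.

\begin{thm}\label{thm: principle}
Let $n\geqslant4$. For generic $\varphi$, the tangent map $h$ at any singular point of a stationary harmonic map $u$ with boundary value $\varphi$ has $\ind h=n$, in each of the following cases.
\begin{enumerate}
\item The map $u$ is stable, every stable harmonic map $\Sp^2\to M$ is constant, and so is every stable stationary regular $0$-homogeneous harmonic map $\R^l\to M$ with $3\leqslant l\leqslant n-1$.
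\item Every harmonic map $\Sp^l\to M$ with $2\leqslant l\leqslant n-2$ is constant.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm: three}
Let $n=3$. For generic $\varphi$, all tangent maps of energy minimizing maps with boundary value $\varphi$ have stable links. If every stable harmonic map $\Sp^2\to M$ is constant, then for generic $\varphi$ all stable stationary harmonic maps with boundary value $\varphi$ are smooth.
\end{thm}

Following \cite{Li}, we call a stationary harmonic map an \textbf{HSI} if it is smooth near $\p\Omega$, up to the boundary, and has a regular $0$-homogeneous tangent map at each singular point. The theorems above all reduce to the next one. It corresponds to \cite[Theorem 4.1]{Li}, without the compactness assumption made there.

\begin{thm}\label{thm: HSI}
For generic $\varphi$, the tangent map $h$ at any singular point of any HSI with boundary value $\varphi$ satisfies $\ind h=n$ if $n\geqslant4$, and $\ind h=0$ if $n=3$.
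\end{thm}

\begin{rmk}
As in \cite{Li}, we quote from the literature that the maps in Theorems \ref{thm: sphere}--\ref{thm: three} are HSIs (Proposition \ref{prop: regularity}). The boundary part of this fact uses the monotonicity formula at boundary points. In those theorems, criticality is therefore meant with respect to all variations that keep the boundary values, as in \cite[(1.1)]{Lin} and \cite{Scheven}. In \cite{Li} only interior variations are written down, but boundary regularity is quoted there as well, and the argument treats only HSIs. Theorem \ref{thm: HSI} uses only interior variations, so it covers every map treated there. We do not claim that interior stationarity alone implies boundary regularity.
\end{rmk}

\subsection{Proof strategy}
Fix an HSI $u$ with $Q$ singular points, and let $m$ be the sum of the indices of its links. We describe a nearby HSI by the displacement $a\in\R^{nQ}$ of its singular points and a vector field $X$ along $u$. Two different norms are used.

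Nearness is measured by $\sup(|X|+\rho|\nabla X|)$, where $\rho$ is the distance to the singular set. Since every HSI converges to its tangent maps, this topology is separable. Hence it suffices to study one small neighborhood of each $u$.

The difference of two solutions in such a neighborhood is measured in a weighted Sobolev norm that allows slight growth at the singular points. In this norm, Taylor's formula shows that the difference solves the Jacobi equation up to a small error and a term of size $|a-a'|$. The Jacobi operator has Fredholm index $-m$. It follows that, for some $k$, the boundary values meet each translate of a fixed $(k+m)$-dimensional space in a Lipschitz image of a subset of $\R^{k+nQ}$. They are thus nowhere dense if $m>nQ$. When $n=3$, stationarity supplies $3Q$ further equations, and $m>0$ is enough.

\subsection{History and related results}
The partial regularity theory we rely on is due to R. Schoen and K. Uhlenbeck \cite{SU82,SU83} for minimizers, to F. Bethuel \cite{Bethuel} and F. Lin \cite{Lin} for stationary maps, and to D. Hsu \cite{Hsu} for stable ones. L. Simon \cite{Simon} proved the uniqueness of regular tangent maps. R. Hardt and L. Mou \cite{HardtMou} studied deformations of harmonic maps with a fixed singular set. D. Gutwein and T. Langlais \cite{GL} treat the positions of the singular points as additional parameters, as we do, in proving persistence under changes of the metric.

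The closest work is \cite{Li}, which adapts the method of Y. Li and Z. Wang \cite{LiWang} and A. Carlotto, Y. Li and Z. Wang \cite{CLW} for minimal submanifolds. From \cite{Li} we keep the idea of turning a negative index into a Lipschitz dimension count on finite-dimensional slices of boundary data, and the use of stationarity when $n=3$. Proposition \ref{prop: index} is a form of \cite[Theorem 3.3]{Li}, and also follows from the theory of R. Lockhart and R. McOwen \cite{LM}; we prove it directly. The combination of a Sard-type argument with Lindel\"of's theorem goes back to S. Smale \cite{Smale}, and unique continuation is used to vary boundary data as in B. White \cite{White} and \cite{Li}.

The simplification lies in the nonlinear part. The argument of \cite{Li} works with compact families of HSIs having fixed densities. It requires three-circle inequalities, asymptotic rates, quantitative uniqueness of tangent maps, discreteness of densities, an induction on the dimension of the kernel, and a covering theorem whose proof is referred to \cite{LiWang,CLW}. Section \ref{s: meager} replaces all of these.

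\subsection{Organization of the paper}
Section \ref{s: prelim} collects the quoted results and expresses the energy in coordinates near an HSI. Section \ref{s: index} contains the linear theory. Theorem \ref{thm: HSI} is proved in Section \ref{s: meager}, and the other theorems in Section \ref{s: main}.

\section{Preliminaries}\label{s: prelim}
In Theorem \ref{thm: HSI} and its proof, stationarity of $u$ means that $u$ is weakly harmonic and that $E$ is critical at $u$ under compactly supported deformations of $\Omega$. We regard sections of $u^*TM$ as $\R^N$-valued functions, and write $\nabla^u$ for the tangential part of the Euclidean derivative $\nabla$. With $R$ the curvature tensor of $M$, the second variation of $E$ is given by the form
$$I_u(X,Y)=\int\Big(\langle\nabla^uX,\nabla^uY\rangle-\sum_\alpha\langle R(X,\p_\alpha u)\p_\alpha u,Y\rangle\Big).$$
A harmonic map is \textbf{stable} if this form is nonnegative on compactly supported sections. For a link, the form has discrete spectrum relative to $L^2(\Sp^{n-1})$, and the Morse index counts the negative eigenvalues with multiplicity.

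\subsection{Singular sets and tangent maps}
A \textbf{tangent map} of $u$ at $p$ is a strong $H^1_\loc$ limit of $u(p+r_i\,\cdot)$ with $r_i\to0$. At a singular point it is non-constant \cite{Bethuel}. The analyticity of $M$ is used only through the following theorem.

\begin{thm}[L. Simon \cite{Simon}]\label{thm: Simon}
If a stationary harmonic map $u$ has a regular $0$-homogeneous tangent map $h$ at $p$, then $u$ is smooth in a punctured neighborhood of $p$, and $u(p+r\,\cdot)\to h$ in $C^1_\loc(\R^n\setminus\{0\})$ as $r\to0$.
\end{thm}

In particular, the singular set $\sing u$ of an HSI is finite. The next two propositions are needed only in Section \ref{s: main}.

\begin{prop}[\cite{SU82,SU83,Lin,Hsu,Scheven}]\label{prop: regularity}
A map $u$ with smooth boundary values is an HSI if $n=3$ and $u$ is minimizing; if $n\geqslant3$, $u$ is stationary and the hypotheses of Theorem \ref{thm: principle}(1) hold; or if $n\geqslant4$, $u$ is stationary and the hypothesis of Theorem \ref{thm: principle}(2) holds.
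\end{prop}

For minimizers this is \cite{SU82,SU83}. In the other two cases, strong compactness holds by \cite{Lin,Hsu}, and dimension reduction shows that all tangent maps are regular. Boundary regularity is proved in \cite[Section 4]{Lin} and \cite{Scheven} for targets without harmonic two-spheres. That hypothesis serves only to exclude spheres that bubble off from rescalings of $u$, and these are stable when $u$ is \cite{Hsu}.

\begin{prop}\label{prop: spheres}
Let $k\geqslant3$.
\begin{enumerate}
\item Every stable harmonic map $\Sp^2\to\Sp^k$ is constant (P.-F. Leung \cite{Leung}). So is every stable stationary regular $0$-homogeneous harmonic map $\R^l\to\Sp^k$ with $3\leqslant l\leqslant\min\{k,6\}$ (X. Li \cite[Theorem 1.2]{LiOptimal}).
\item A harmonic map $\Sp^k\to\Sp^k$ of index $k+1$ is an isometry (T. Nakajima \cite{Nakajima}).
\item If $k\geqslant7$, a non-constant harmonic map $\Sp^6\to\Sp^k$ has index at least $8$ (X. Li \cite[Theorem 1.3]{LiOptimal}).
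\end{enumerate}
\end{prop}

\subsection{Weighted Sobolev spaces}
Fix an HSI $u$ with singular set $S=\{p_1,\dots,p_Q\}\neq\emptyset$ and tangent maps $h_1,\dots,h_Q$. Put
$$m=\sum_{i=1}^Q\ind h_i,\qquad d=\begin{cases}3Q,&n=3,\\0,&n\geqslant4.\end{cases}$$
Constants may depend on $u$. Choose a smooth positive function $\rho$ on $\overline\Omega\setminus S$ that equals $|x-p_i|$ near $p_i$, and write $jf=(f,\rho\nabla f)$. Theorem \ref{thm: Simon} says that
\begin{equation}\label{eq: limit}
ju(p_i+r\omega)\to(h_i(\omega),\nabla h_i(\omega))\quad\text{as }r\to0,\text{ uniformly in }\omega\in\Sp^{n-1}.
\end{equation}

For $\gamma\in\R$, let $W_\gamma$ be the Hilbert space of sections of $u^*TM$ with
$$\|X\|_\gamma^2=\int_\Omega|jX|^2\rho^{2\gamma-n}\dif x<\infty,$$
and let $W^0_\gamma$ be the subspace with zero trace on $\p\Omega$. Smooth sections with compact support in $\Omega\setminus S$ are dense in $W_\gamma^0$, as one sees by cutting off at $\rho\sim r$ and letting $r\to0$. Let $\cD$ denote the smooth sections on $\overline\Omega\setminus S$ that vanish near $S$. They need not vanish on $\p\Omega$.

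Fix $\sigma>0$ so small that, with $\beta=n-2-\sigma$,
\begin{equation}\label{eq: sigma}
\sigma<\beta\quad\text{and}\quad\sigma\beta<|\lambda|\ \text{ for every negative eigenvalue $\lambda$ of every link.}
\end{equation}
Our unknowns lie in $W_\sigma$, and our test vectors in $\cT=\R^d\oplus W^0_\beta$. We regard $\R^d$ as a subspace of $\R^{nQ}$; it is either the whole space or zero. Since $\sigma,\beta>0$ and $\sigma+\beta=n-2$, every section with bounded $jX$ lies in $W_\sigma$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq: CS}
\int_\Omega\rho^{-2}(c+|jX|)(|b|+|jY|)\dif x\leqslant C(c+\|X\|_\sigma)\|(b,Y)\|_\cT\qquad\text{for constants }c\geqslant0.
\end{equation}

\subsection{The energy near an HSI}\label{ss: energy}
A \textbf{frame} consists of distinct points $p_1,\dots,p_Q\in\Omega$ and functions $\chi_i\in C_c^\infty(\Omega)$ with disjoint supports, such that $\chi_i=1$ near $p_i$. For $a=(a_1,\dots,a_Q)\in\R^{nQ}$, set
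$$\xi_a=\sum_i\chi_ia_i,\qquad T_a(x)=x+\xi_a(x).$$
Call $a$ \textbf{admissible} if $\sup|D\xi_a|<1$. Then $T_a$ is a diffeomorphism of $\overline\Omega$. It is the identity near $\p\Omega$ and the translation by $a_i$ near $p_i$.

Fix a frame at the singular points of $u$, and let $\Pi$ be the nearest point projection onto $M$. For small $a$ and a smooth section $X$ on $\overline\Omega\setminus S$ with $\sup|jX|$ small, define
$$u_{a,X}=\Pi(u+X)\circ T_a^{-1}.$$
A change of variables gives $E(u_{a,X})=\int_\Omega\rho^{-2}F(x;a,jX)\dif x$, where, for $J=(J_0,J_1)$,
$$F(x;a,J)=\tfrac12\big|D\Pi(u+J_0)\,(\rho\nabla u+J_1)\,(DT_a)^{-1}\big|^2\det DT_a .$$
By \eqref{eq: limit}, $ju$ is bounded. Hence, for small $(a,J)$, all derivatives of $F$ in $(a,J)$ are bounded uniformly in $x$. We denote the first two by $F'$ and $F''$. By \eqref{eq: CS}, the formula
$$(LX)(b,Y)=\int_\Omega\rho^{-2}F''(x;0,0)\big[(0,jX),(b,jY)\big]\dif x$$
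defines a bounded operator $L:W_\sigma\to\cT^*$.

\begin{lem}\label{lem: variations}
Let $(b,Y)\in\cT$. If $u_{a,X}$ is stationary, then
\begin{equation}\label{eq: critical}
\int_\Omega\rho^{-2}F'(x;a,jX)[(b,jY)]\dif x=0.
\end{equation}
Moreover,
\begin{equation}\label{eq: Jacobi}
(LX)(b,Y)=I_u(X,Y-\p_{\xi_b}u)\qquad\text{for all }X\in\cD.
\end{equation}
\end{lem}
\begin{proof}
By density, we may assume that $Y$ is smooth with compact support in $\Omega\setminus S$. The integral in \eqref{eq: critical} is the sum of the derivatives at $s=0$ of $E(u_{a,X+sY})$ and $E(u_{a+sb,X})$. The first vanishes by harmonicity. The second vanishes by stationarity, since $u_{a+sb,X}=u_{a,X}\circ T_a\circ T_{a+sb}^{-1}$.

The left side of \eqref{eq: Jacobi} is $\p_s\p_tE(u_{sb,\,tX+sY})$ at $s=t=0$. The initial velocities of this family are $X$ and $Y-\p_{\xi_b}u$. The family is independent of $t$ near $S$ and of $s$ near $\p\Omega$, so its mixed acceleration has compact support in $\Omega\setminus S$. The second variation formula for the harmonic map $u$ now gives \eqref{eq: Jacobi}.
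\end{proof}

\section{The Fredholm index and a linear estimate}\label{s: index}

\begin{prop}\label{prop: index}
The operator $L:W^0_\sigma\to\cT^*$ is Fredholm of index $-m-d$.
\end{prop}
\begin{proof}
We identify a bilinear form on a Hilbert space $H$ with an operator $H\to H^*$. Its Fredholm property and index do not change if we add a compact form, or restrict both arguments to a closed subspace of finite codimension. The summand $\R^d$ of $\cT$ lowers the index by $d$. By \eqref{eq: Jacobi} and density, it therefore suffices to show that
$$B(X,Y)=I_u(\rho^{-\sigma}X,\rho^{-\beta}Y)$$
is Fredholm of index $-m$ on $H=W_0^0$.

\emph{Step 1: a model form.} Fix a small $r$ and let $\Omega_r=\Omega\setminus\bigcup_iB_r(p_i)$. On $B_r(p_i)\setminus\{p_i\}$, write $x=p_i+re^{-t}\omega$, so that $\rho^{-n}\dif x=\dif t\dif\omega$. Identify $T_{u(x)}M$ with $T_{h_i(\omega)}M$ by parallel transport along the shortest geodesic. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Sp^{n-1})$, let $I_i$ be the second variation form of the link of $h_i$, and write $X'=\p_tX$. Define
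\begin{align*}
B_i(X,Y)&=\int_0^\infty\big[(X'+\sigma X,Y'+\beta Y)+I_i(X,Y)\big]\dif t+\frac{n-2}2\,(X(0),Y(0)),\\
B_0(X,Y)&=\int_{\Omega_r}\langle jX,jY\rangle\rho^{-n}\dif x+\sum_{i=1}^QB_i(X,Y).
\end{align*}
The integral in $B_i$ is exactly $I_{h_i}(\rho^{-\sigma}X,\rho^{-\beta}Y)$ over $B_r(p_i)$, written in these coordinates. The identification is isometric, so $B$ and $B_0$ have the same terms with two derivatives. Thus $B-B_0$ consists of the terms at $t=0$ and of integrals against $\rho^{-n}\dif x$ of bilinear expressions in $(jX,Y)$ and $(X,jY)$. Their coefficients are bounded, and tend to zero at $S$ by \eqref{eq: limit}. By Rellich's theorem and the compactness of the trace map into $L^2$, the form $B-B_0$ is compact.

\emph{Step 2: splitting off the negative modes.} Let $E_i$ be the sum of the negative eigenspaces of $I_i$. Let $H_+\subset H$ consist of the sections with $X(t)\perp E_i$ for all $t\geqslant0$ and all $i$. Let $H_-$ consist of those that vanish on $\Omega_r$ and have $X(t)\in E_i$ for all $t$ and $i$. Then
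$$H_+\oplus H_-=\{X\in H: X(0)\perp E_i\text{ for all }i\}$$
has finite codimension, and $B_0(H_+,H_-)=B_0(H_-,H_+)=0$. Since $\sigma+\beta=n-2$,
$$B_i(X,X)=\int_0^\infty\big[\|X'\|^2+\sigma\beta\|X\|^2+I_i(X,X)\big]\dif t.$$
On $E_i^\perp$ we have both $I_i(X,X)\geqslant0$ and $I_i(X,X)\geqslant\|\nabla X\|^2-C\|X\|^2$. Hence $B_0$ is coercive on $H_+$, and is invertible there by the Lax--Milgram theorem.

\emph{Step 3: the negative modes.} In orthonormal eigenbases of the $E_i$, the restriction of $B_0$ to $H_-$ is a direct sum of $m$ operators $H^1_0(0,\infty)\to H^{-1}(0,\infty)$ of the form
$$-(\p_t-\beta)(\p_t+\sigma)+\lambda=-(\p_t-\mu_1)(\p_t-\mu_2),$$
where $\lambda$ is a negative eigenvalue. By \eqref{eq: sigma}, $\mu_1+\mu_2=\beta-\sigma>0$ and $\mu_1\mu_2=-\lambda-\sigma\beta>0$. So $\mu_1$ and $\mu_2$ have positive real parts.

For $\operatorname{Re}\mu>0$, the operators $\p_t+\mu:H_0^1\to L^2$ and $\p_t-\mu:H^1\to L^2$ are isomorphisms of the complexified spaces. Their inverses send $f$ to
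$$\int_0^te^{\mu(s-t)}f(s)\dif s\qquad\text{and}\qquad-\int_t^\infty e^{\mu(t-s)}f(s)\dif s.$$
Transposing the first shows that $\p_t-\mu_1:L^2\to H^{-1}$ is an isomorphism. Restricting the second shows that $\p_t-\mu_2:H^1_0\to L^2$ has index $-1$. Each of the $m$ operators therefore has index $-1$.
\end{proof}

The cokernel disappears once the boundary values are allowed to vary.

\begin{lem}\label{lem: dense}
The space $L\cD$ is dense in $\cT^*$.
\end{lem}
\begin{proof}
Suppose that $(b,Y)\in\cT$ annihilates $L\cD$; we must show that it is zero. By \eqref{eq: Jacobi}, the section $Z=Y-\p_{\xi_b}u$ satisfies $I_u(X,Z)=0$ for all $X\in\cD$, and it has zero trace on $\p\Omega$. Extend $u$ smoothly to a slightly larger domain $\Omega'\supset\overline\Omega$, and extend $Z$ by zero. Since $X$ need not vanish on $\p\Omega$, the extension is a weak solution on $\Omega'\setminus S$ of the elliptic system defined by $I_u$. It is therefore smooth, and locally satisfies $|\Delta Z|\leqslant C(|Z|+|\nabla Z|)$. By N. Aronszajn's theorem \cite{Aronszajn}, a solution of this inequality that vanishes on an open subset of a connected domain vanishes identically. Hence $Y=\p_{\xi_b}u$.

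If $n\geqslant4$, then $b=0$ by definition and we are done. If $n=3$, then \eqref{eq: limit} gives $rY(p_i+r\omega)\to\p_{b_i}h_i(\omega)$. Since $\beta<1$, the norm $\|Y\|_\beta$ is finite only if $\p_{b_i}h_i\equiv0$. If $b_i\neq0$, this would give, for $x\notin\R b_i$,
$$h_i(x)=h_i(x+sb_i)=h_i(b_i+x/s)\to h_i(b_i)\quad\text{as }s\to\infty,$$
so $h_i$ would be constant. Thus $b=0$ and $Y=0$.
\end{proof}

\begin{prop}\label{prop: estimate}
There are an integer $k\geqslant0$, a bounded linear map $\pi:W_\sigma\to\R^k$, and a subspace $\Psi\subset C^\infty(\p\Omega,u^*TM)$ of dimension $k+m+d$, such that
\begin{equation}\label{eq: linear}
\|Z\|_\sigma\leqslant C\big(\|LZ\|_{\cT^*}+|\pi Z|+\dist(Z|_{\p\Omega},\Psi)\big)\qquad\text{for all }Z\in W_\sigma.
\end{equation}
The distance is taken in $H^{1/2}(\p\Omega)$.
\end{prop}
\begin{proof}
Let $k$ be the dimension of the kernel of $L$ on $W^0_\sigma$, and let $\pi$ be the orthogonal projection of $W_\sigma$ onto this kernel. By Proposition \ref{prop: index}, $LW^0_\sigma$ is closed of codimension $k+m+d$. By Lemma \ref{lem: dense}, some subspace $V\subset\cD$ of this dimension is mapped by $L$ onto a complement of $LW^0_\sigma$. Then $V\cap W^0_\sigma=\{0\}$, so $\Psi=V|_{\p\Omega}$ has the same dimension as $V$. The map
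$$(L,\pi):W^0_\sigma\oplus V\to\cT^*\oplus\R^k$$
is bijective, so it has a bounded inverse. This is \eqref{eq: linear} for $Z\in W^0_\sigma\oplus V$. By the extension theorem for traces, a general $Z$ differs from an element of $W^0_\sigma\oplus V$ by a section of norm at most $C\dist(Z|_{\p\Omega},\Psi)$.
\end{proof}

\section{Meagerness of boundary data with excess index}\label{s: meager}
We say that an HSI has \textbf{excess index} if $m+d>nQ$. For $n\geqslant4$ we always have $\ind h_i\geqslant n$, so this means that $\ind h_i>n$ for some $i$. For $n=3$ it means that $\ind h_i>0$ for some $i$. Thus Theorem \ref{thm: HSI} asserts that the boundary values of HSIs with excess index form a meager set.

\subsection{The local statement}
\begin{prop}\label{prop: local}
Let $u$ be an HSI with excess index, and fix a frame at its singular points. For small $\delta>0$, the boundary values of the stationary maps $u_{a,X}$ with $|a|+\sup|jX|<\delta$ form a nowhere dense subset of $C^\infty(\p\Omega,M)$.
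\end{prop}
\begin{proof}
Take two such maps $u_{a,X}$ and $u_{\tilde a,\tilde X}$, and put $Z=X-\tilde X\in W_\sigma$. By Taylor's formula, at every $x$,
$$\big|F'(x;a,jX)-F'(x;\tilde a,j\tilde X)-F''(x;0,0)[(0,jZ),\,\cdot\,]\big|\leqslant C\big(\delta|jZ|+|a-\tilde a|\big).$$
Subtracting the two equations \eqref{eq: critical} and using \eqref{eq: CS}, we obtain
$$\|LZ\|_{\cT^*}\leqslant C\big(\delta\|Z\|_\sigma+|a-\tilde a|\big),$$
with $C$ independent of $\delta$. We insert this in \eqref{eq: linear} and take $\delta$ small enough to absorb the term $\delta\|Z\|_\sigma$. Write
$$z=(a,\pi X)\in\R^{nQ+k},\qquad\psi=X|_{\p\Omega},$$
and define $\tilde z,\tilde\psi$ likewise. The trace theorem then gives
\begin{equation}\label{eq: Lipschitz}
\|\psi-\tilde\psi\|_{H^{1/2}}\leqslant C\big(|z-\tilde z|+\dist(\psi-\tilde\psi,\Psi)\big).
\end{equation}

Let $G$ be the closure in $\R^{nQ+k}\times C^\infty(\p\Omega,u^*TM)$ of the set of all these pairs $(z,\psi)$. By continuity, \eqref{eq: Lipschitz} holds for any two elements of $G$. Since $z$ stays bounded, the projection $A$ of $G$ to the second factor is closed.

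Fix any $\psi_0\in A$. On the part of $G$ where $\psi\in\psi_0+\Psi$, the last term of \eqref{eq: Lipschitz} vanishes, so $\psi$ is a Lipschitz function of $z$. Hence $A\cap(\psi_0+\Psi)$ has Hausdorff dimension at most
$$nQ+k<k+m+d=\dim\Psi.$$
So $\psi_0$ is not an interior point of $A$, and $A$ is nowhere dense. Finally, the boundary value of $u_{a,X}$ is $\Pi(u|_{\p\Omega}+\psi)$. The map $\psi\mapsto\Pi(u|_{\p\Omega}+\psi)$ is a homeomorphism from the open set of uniformly small smooth sections onto an open subset of $C^\infty(\p\Omega,M)$, which finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm: HSI}}
For a frame with points $p=(p_1,\dots,p_Q)$, the tuples $p+a$ with $a$ admissible form an open neighborhood of $p$ in $\Omega^Q$. By Lindel\"of's theorem, countably many frames account for all tuples of distinct points, for all $Q\geqslant1$. We may therefore fix one frame, with point set $S$ and weight $\rho$. Let $\mathcal M$ be the set of pairs $(a,v)$ where $a$ is admissible and $v$ is an HSI with excess index and $\sing v=T_a(S)$. It suffices to show that the boundary values of these maps $v$ form a meager set.

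Let $\widehat\Omega$ be the compact metrizable space obtained from $\overline\Omega$ by replacing each $p_i$ with its sphere of directions. Since $T_a$ is a translation near $p_i$, Theorem \ref{thm: Simon} shows that $j(v\circ T_a)$ extends continuously to $\widehat\Omega$. Thus
$$(a,v)\mapsto\big(a,\,j(v\circ T_a)\big)$$
identifies $\mathcal M$ with a subset of the separable Banach space $\R^{nQ}\times C^0(\widehat\Omega,\R^{N(n+1)})$. Give $\mathcal M$ the induced metric. By Lindel\"of's theorem again, we need only show that each $(a_0,u)\in\mathcal M$ has a neighborhood whose boundary values are nowhere dense.

Use for $u$ the frame with points $T_{a_0}(p_i)$ and functions $\chi_i\circ T_{a_0}^{-1}$. Its diffeomorphisms are $T_{a_0+a}\circ T_{a_0}^{-1}$. If $(a_0+a,v)\in\mathcal M$ is close to $(a_0,u)$, then $a$ is small, and
$$w=v\circ T_{a_0+a}\circ T_{a_0}^{-1}$$
has the same singular set as $u$. Moreover, $\sup|jw-ju|$ is small, where $j$ now refers to the weight of $u$. The map $(y,\eta)\mapsto(y,\Pi(y+\eta))$ is a diffeomorphism from a neighborhood of the zero section of $TM$ onto a neighborhood of the diagonal of $M\times M$. Hence $w=\Pi(u+X)$ for a smooth section $X$ with $\sup|jX|\leqslant C\sup|jw-ju|$. In the new frame this says that $v=u_{a,X}$, and Proposition \ref{prop: local} applies. \qed

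\section{Proof of the main results}\label{s: main}
\begin{proof}[Proof of Theorems \ref{thm: sphere}--\ref{thm: three}]
Let $\varphi$ be generic in the sense of Theorem \ref{thm: HSI}. By Proposition \ref{prop: regularity}, every map in Theorems \ref{thm: principle} and \ref{thm: three} is an HSI. Theorem \ref{thm: HSI} then gives Theorem \ref{thm: principle} and the first part of Theorem \ref{thm: three}. In the second part, the link at a singular point would be a non-constant stable harmonic two-sphere, so there is no singular point.

In both cases of Theorem \ref{thm: sphere}, Proposition \ref{prop: spheres}(1) verifies the hypotheses of Theorem \ref{thm: principle}(1). Hence the link at any singular point has index $n$. If $k=n-1$, it is an isometry by Proposition \ref{prop: spheres}(2). If $n=7$ and $k\geqslant7$, no such link exists by Proposition \ref{prop: spheres}(3).
\end{proof}

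\begin{thebibliography}{99}
\bibitem{Aronszajn} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.
\bibitem{Bethuel} F. Bethuel, \emph{On the singular set of stationary harmonic maps}, Manuscripta Math. \textbf{78} (1993), 417--443.
\bibitem{CLW} A. Carlotto, Y. Li and Z. Wang, \emph{Non-persistence of strongly isolated singularities, and geometric applications}, arXiv:2411.12677.
\bibitem{ElSoufi} A. El Soufi, \emph{Indice de Morse des applications harmoniques de la sph\`ere}, Compositio Math. \textbf{95} (1995), 343--362.
\bibitem{GL} D. Gutwein and T. Langlais, \emph{Deformations of harmonic maps with conical singularities}, arXiv:2609.20588.
\bibitem{HardtMou} R. Hardt and L. Mou, \emph{Harmonic maps with fixed singular sets}, J. Geom. Anal. \textbf{2} (1992), 445--488.
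\bibitem{Hsu} D. Hsu, \emph{An approach to the regularity for stable-stationary harmonic maps}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2805--2812.
\bibitem{Leung} P.-F. Leung, \emph{On the stability of harmonic maps}, in Harmonic Maps, Lecture Notes in Math. \textbf{949}, Springer, 1982, 122--129.
\bibitem{Li} X. Li, \emph{Isolated singularities of harmonic maps with generic boundary data}, arXiv:2609.29994.
\bibitem{LiOptimal} X. Li, \emph{Optimal regularity of stable harmonic maps to spheres}, arXiv:2608.20272.
\bibitem{LiWang} Y. Li and Z. Wang, \emph{Minimal hypersurfaces for generic metrics in dimension 8}, Invent. Math. \textbf{240} (2025), 1193--1303.
\bibitem{Lin} F.-H. Lin, \emph{Gradient estimates and blow-up analysis for stationary harmonic maps}, Ann. of Math. (2) \textbf{149} (1999), 785--829.
\bibitem{LM} R. Lockhart and R. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12} (1985), 409--447.
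\bibitem{McIntoshSimon} R. McIntosh and L. Simon, \emph{Perturbing away singularities of harmonic maps}, Manuscripta Math. \textbf{67} (1990), 113--124.
\bibitem{Nakajima} T. Nakajima, \emph{A remark on instability of harmonic maps between spheres}, Pacific J. Math. \textbf{240} (2009), 363--369.
\bibitem{Scheven} C. Scheven, \emph{Variationally harmonic maps with general boundary conditions: boundary regularity}, Calc. Var. Partial Differential Equations \textbf{25} (2006), 409--429.
\bibitem{SU82} R. Schoen and K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. \textbf{17} (1982), 307--335.
\bibitem{SU83} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. \textbf{18} (1983), 253--268.
\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of nonlinear evolution equations, with applications to geometric problems}, Ann. of Math. (2) \textbf{118} (1983), 525--571.
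\bibitem{Smale} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. \textbf{87} (1965), 861--866.
\bibitem{White} B. White, \emph{The space of $m$-dimensional surfaces that are stationary for a parametric elliptic functional}, Indiana Univ. Math. J. \textbf{36} (1987), 567--602.
\bibitem{Xin} Y. L. Xin, \emph{Some results on stable harmonic maps}, Duke Math. J. \textbf{47} (1980), 609--613.
\end{thebibliography}
\end{document}
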